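\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Example}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak g}
\newcommand{\hg}{\widehat{\mathfrak g}}
\newcommand{\hW}{\widehat W}
\newcommand{\hr}{\widehat\rho}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CR}{\mathcal R}
\newcommand{\bB}{\mathbf B}
\newcommand{\bm}{\mathbf m}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Res}{\operatorname{Res}}

\title[Two-block orbits and character formulas]{Two-block nilpotent orbits and closed character formulas for affine Lie algebras of types $A$ and $D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\fg$ be $\mathfrak{so}_{2n}$ or $\mathfrak{sl}_n$. Consider an irreducible $\hg$-module with integral quasi-dominant highest weight, regular or singular, above the critical level. We give a closed formula for its character whenever the associated two-sided cell corresponds to a nilpotent with at most two Jordan blocks. Bezrukavnikov, Kac and Krylov treated the subregular nilpotent, which is the first nontrivial member of this family. We also settle the Kac--Wakimoto conjecture that motivated their work: it is false, and it holds exactly for the subregular weights.

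The calculation realizes a cell quotient of the anti-spherical module inside a commutative ring. There the canonical basis consists of cup diagrams, and the dual basis is given by explicit coefficient extractions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $\fg$ be a simple Lie algebra, $\hg$ its affinization, and $\hW=Q^\vee\rtimes W$ the affine Weyl group. Above the critical level, the character of an irreducible highest weight $\hg$-module is a sum of Weyl--Kac type. Its coefficients are values at $q=1$ of inverse Kazhdan--Lusztig polynomials \cite{KT}. These values are defined recursively, and a single character generally involves infinitely many of them. One would like to know them in closed form.

Kac and Wakimoto \cite{KW} found such formulas at level $-1$ in types $A$ and $C$, and conjectured formulas for $D_4,E_6,E_7,E_8$. Bezrukavnikov, Kac and Krylov \cite{BKK} organized the problem by two-sided cells of $\hW$, that is, by nilpotent orbits in the dual Lie algebra. They solved it for the subregular orbit in simply laced types. Krylov and Suzuki \cite{KS} solved it for the subregular orbit in the other types.

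Two further cases are proposed in \cite[\S7.2]{BKK}: two-block nilpotents in $\mathfrak{sl}_n$, and \emph{very distinguished} nilpotents, those which lie only in closures of distinguished orbits. For the latter, the appendix to \cite{KS} proves that the coefficients are quasi-polynomials and estimates their degrees and periods, but does not compute them.

\subsection{Characters of certain irreducible $\hg$-modules}
We compute the coefficients for all of the following orbits (Theorems \ref{thmD} and \ref{thmA}):
\begin{itemize}
\item in $\mathfrak{so}_{2n}$, the orbits $(2n-2k-1,2k+1)$ with $2k+1\leqslant n$, and the two very even orbits $(n,n)$ when $n$ is even, for which we put $k=n/2$;
\item in $\mathfrak{sl}_n$, the orbits $(n-k,k)$ with $2k\leqslant n$.
\end{itemize}
These are all the orbits with at most two Jordan blocks. The number $k$ is the dimension of the Springer fiber. The case $k=0$ is the Weyl--Kac formula, and the case $k=1$ is \cite[Theorems 2.9 and 2.16]{BKK} for these types.

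Every other orbit of $\mathfrak{so}_{2n}$ lies in the closure of the non-distinguished orbit $(2n-3,1,1,1)$. So the list contains all very distinguished orbits of type $D$.

Here is a sample. In type $D_n$, let $\nu=\epsilon_1+\dots+\epsilon_{2k}$ with $2k\leqslant n-2$. Then the inverse Kazhdan--Lusztig value $\bm^{w_\gamma}_{w_\nu}$ is the coefficient of $\sinh^{2k}\zeta$ in
\begin{equation}\label{sample}
\cosh(\gamma_1\zeta)\cosh(\gamma_2\zeta)\cdots\cosh(\gamma_n\zeta),
\end{equation}
written as a polynomial in $\sinh^2\zeta$. For $k=1$ this is the value $|\gamma|^2/2$ of \cite{BKK}.

The Kac--Wakimoto conjecture was proved in \cite{BKK} for subregular weights and left open for the others. Theorem \ref{thmKW} shows, in all types $D$ and $E$, that the conjectured formula fails for every other weight. Three families of open cases in $D_4$ are listed in \cite{BKK}, and Theorem \ref{thmD} gives the true characters for two of them.

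We do not obtain formulas for orbits with three or more blocks, nor new formulas in type $E$.

\subsection{Modules over $\hW$ via cup diagrams}
As in \cite{BKK}, we work in a cell quotient of the anti-spherical module. We realize it inside the ring
\[
\Z[x_1^{\pm1},\dots,x_n^{\pm1}]\big/\big(x_i+x_i^{-1}-x_j-x_j^{-1}\big).
\]
Canonical basis elements become products of two-point factors indexed by cup diagrams. For each diagram we make a substitution that turns this product into a monomial, and we read off the dual basis element from the coefficient of that monomial.

The diagrams have a long history. In type $A$ they come from the affine Temperley--Lieb algebra \cite{FG}; Green \cite{G} normalized its loops by Chebyshev polynomials, and Anno and Nandakumar \cite{AN} used annular diagrams to describe irreducible exotic sheaves. Dotted cup diagrams occur in finite type $D$ in \cite{LeS,SW}, and decorations from two walls occur in \cite{GMP}. Our comparison with the Kazhdan--Lusztig basis is in the spirit of \cite{GL}.

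In finite type, dual bases to cup diagrams are described by the rules of Lascoux--Sch\"utzenberger \cite{LS} and Boe \cite{Bo}, and are related to Temperley--Lieb immanants \cite{RS}. We borrow induction by removal of a cup from this theory (see \cite{BS}). The idea of detecting a basis element by a single monomial comes from atomic bases of cluster algebras \cite{DT}. No theorem from the papers cited in this subsection, other than \cite{BKK}, is used in the proofs.

\subsection{Structure of the paper}
Section \ref{s:main} fixes notation, settles the Kac--Wakimoto conjecture and states the main results. Sections \ref{s:D} and \ref{s:A} construct the dual bases in types $D$ and $A$. Section \ref{s:can} identifies the diagrams with the canonical basis. Section \ref{s:gen} discusses what remains open. Appendix \ref{s:app} collects the facts about cells that we use.

\section{Affine Lie algebras and their representation theory}\label{s:main}

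\subsection{Notation and the character formula}
We assume that $\fg$ is simply laced and follow the notation of \cite{BKK}. Thus $\widehat R$ is the Weyl--Kac denominator, $\varepsilon$ is the sign character, $t_\gamma$ is the translation by $\gamma\in Q^\vee$, $s_0=t_\theta s_\theta$, and $w_\gamma$ is the shortest element of $t_\gamma W$.

Let $\Lambda$ be an integral weight of level greater than $-h^\vee$. Assume that it is \emph{quasi-dominant}, that is, dominant on the finite simple coroots. Let $w$ be the longest element of $\hW$ for which $\lambda+\hr:=w(\Lambda+\hr)$ is dominant. Then $w=w_\nu$ for some $\nu\in Q^\vee$, and by \cite{KT} and \cite[\S3.7]{BKK},
\begin{equation}\label{char}
\widehat R\,\ch L(\Lambda)=\sum_{u\in W}\sum_{\gamma\in Q^\vee}\varepsilon(uw_\nu)\,\bm^{w_\gamma}_{w_\nu}\,e^{ut_{-\gamma}(\lambda+\hr)} .
\end{equation}
Here $\bm^w_v$ is the value at $1$ of the inverse Kazhdan--Lusztig polynomial.

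Let $N=\Z[Q^\vee]$, with basis $x^\gamma$ and the natural action of $\hW$, in which $t_\gamma$ multiplies by $x^\gamma$. This is the anti-spherical module tensored with the sign. Its canonical basis is $C_\nu=b_{w_\nu}\cdot1$, where the $b_w$ are the Kazhdan--Lusztig elements of Appendix \ref{s:app}. We have
\begin{equation}\label{expand}
x^\gamma=\sum_\nu \bm^{w_\gamma}_{w_\nu}\,C_\nu .
\end{equation}
Let $\mathbb O_\nu$ be the nilpotent orbit attached to the two-sided cell of $w_\nu$. In types $A$ and $D$ we call $\nu$ \emph{two-block} if $\mathbb O_\nu$ has at most two Jordan blocks.

\subsection{Motivation and main results}

\subsubsection{The Kac--Wakimoto conjecture}
Let $\fg$ be of type $D$ or $E$. Call $\Lambda$ a \emph{Kac--Wakimoto weight} if it is integral and quasi-dominant, has negative level, and $\Lambda+\hr$ is orthogonal to exactly one positive root, which has the form $\delta-\alpha$ with $\alpha\in\Delta_+$. By \cite[Theorem 3.1]{KW}, if the coefficients of the character formula depend affine-linearly on $\gamma$, then
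\begin{equation}\label{KWf}
\widehat R\,\ch L(\Lambda)=\frac12\sum_{u\in W}\sum_{\gamma\in Q^\vee}\varepsilon(u)\big((\alpha,\gamma)+1\big)e^{ut_\gamma(\Lambda+\hr)}.
\end{equation}
Conjecture 3.2 of \cite{KW} asserts that this is always the case for $D_4,E_6,E_7,E_8$.

\begin{Thm}\label{thmKW}
Formula \eqref{KWf} holds for a Kac--Wakimoto weight if and only if $w$ lies in the subregular cell. At every level that has a Kac--Wakimoto weight, it fails for infinitely many such weights modulo $\mathbb C\delta$.
\end{Thm}

\begin{proof}
Put $\beta=\delta-\alpha$. The right side of \eqref{KWf} equals
\[
\frac12\sum_{y\in\hW}\varepsilon(y)\,\langle y\beta,d\rangle\, e^{y(\Lambda+\hr)} .
\]
Since $\pm\beta$ is determined by $\Lambda+\hr$, this expression depends, up to sign, only on the $\hW$-orbit of $\Lambda+\hr$.

The stabilizer of $\lambda+\hr$ is $\{1,s_i\}$ for some $i$. By \cite[Lemma 2.11, Proposition 2.13, Corollary 5.2]{BKK}, the orbit contains exactly one point $\Lambda'+\hr$ with $\Lambda'$ quasi-dominant and with subregular $w$, and \eqref{KWf} holds for $\Lambda'$. If it also holds for $\Lambda$, then $\ch L(\Lambda)=\pm\ch L(\Lambda')$, and so $\Lambda=\Lambda'$.

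For the last claim choose $u\in W$ with $u\alpha=\alpha_1$. Take any $\gamma\in Q^\vee$ with $(\gamma,\alpha_1)=0$ and $(\gamma,\alpha_j)$ large for $j\ne1$. Then $t_\gamma u(\Lambda+\hr)-\hr$ is a Kac--Wakimoto weight with orthogonal root $\delta-\alpha_1$. All these weights belong to one orbit.
\end{proof}

So other cells require formulas of a different kind.

\subsubsection{Cup diagrams}
For $n\geqslant0$ put
\[
\CR_n=\Z[\tau,x_1,\dots,x_n]/(x_i^2-\tau x_i+1).
\]
Here $x_i^{-1}=\tau-x_i$. The ring is graded modulo $2$, with $\tau$ and the $x_i$ odd. For $\mathfrak{so}_{2n}$ and $\mathfrak{sl}_n$ we have $Q^\vee\subset\Z^n$, the condition being that $\sum\gamma_i$ is even, respectively zero. This gives a homomorphism $\pi\colon N\to\CR_n$.

The square-free monomials form a $\Z[\tau]$-basis of $\CR_n$. We regard $F\in\CR_n$ as a multilinear form in $n$ vectors $v_i=(p_i,q_i)$: in each square-free monomial, replace $x_i$ by $q_i$, and insert $p_i$ if $x_i$ is absent. Define $U_m$, for $m\in\Z$, by $U_m(z+z^{-1})=(z^{m+1}-z^{-m-1})/(z-z^{-1})$. Then
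\begin{equation}\label{xgamma}
x^\gamma=\prod_{i=1}^n\ell_{\gamma_i}(v_i),\qquad \ell_m(p,q)=U_{m-1}(\tau)\,q-U_{m-2}(\tau)\,p .
\end{equation}
Put $[(p,q),(p',q')]=pq'-qp'$, so that $[v_i,v_j]$ corresponds to $x_j-x_i$.

A \emph{cup diagram} $T$ is a noncrossing set of disjoint pairs $c=(i,j)$, $1\leqslant i<j\leqslant n$, called cups. The unpaired points are called \emph{free}, and no free point may lie under a cup. We write $k$ for the number of cups, $t=n-2k$ for the number of free points, and $|c|=(j-i+1)/2$. A cup is \emph{inner} if it lies under another cup, and the smallest such cup is its \emph{parent}. The other cups are \emph{outer}.

In each substitution below we specify $v_i$ for free points and for ends of outer cups. The remaining vectors are always defined as follows. An inner cup $c=(i,j)$ with parent $(i',j')$ gets a variable $y_c$, and
\begin{equation}\label{inner}
v_i=v_{i-1},\qquad v_j=v_i+y_c\,v_{j'} .
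\end{equation}

\subsubsection{Main result: type $D$}
Put $A(p,q)=(q,p)$ and $B(p,q)=(p,\tau p-q)$. In type $D$, outer cups may carry dots $L$ and $R$.
\begin{itemize}
\item If $t\geqslant1$, a dot $L$ is allowed only to the left of all free points, and a dot $R$ only to the right of all of them.
\item If $t=0$, no cup with $R$ may lie strictly to the left of a cup with $L$. One cup may carry both dots.
\end{itemize}
Let $E_T\in\CR_n$ be the product of the factors $[v_i,v_j]$ over all cups and $p_i$ over all free points, where $v_i$ is replaced by $Av_i$ for a dot $L$, and $v_j$ by $Bv_j$ for a dot $R$. For example, $[Av_i,v_j]=x_ix_j-1$ and $[v_i,Bv_j]=x_j^{-1}-x_i$. Let $f$ be the first free point. The set $\bB_n$ consists of the elements
\[
x_f^\epsilon E_T\ \ (t\geqslant2,\ \epsilon=0,1),\qquad x_f^jE_T\ \ (t=1,\ j\in\Z),\qquad U_l(\tau)E_T\ \ (t=0,\ l\geqslant0).
\]

We divide the outer cups into \emph{left}, \emph{middle} and \emph{right} ones. If $t\geqslant1$, they are those before, between and after the free points. If $t=0$, the right cups are the first cup with $R$ and all outer cups after it, and the others are left cups. Let $k_L$ and $k_R$ be the sums of $|c|$ over the left and over the right cups.

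Take variables $X$ and $\eta$, a variable $y_c$ for each middle cup, and a variable $\theta_c$ for each left or right cup. Let $Y$ be the sum of the $y_c$ over the middle cups, and put
\[
\xi=X^2-1,\qquad \tau=2(X+Y)+\eta,\qquad v=(1,X),\qquad v'=(1,X+Y).
\]
Define the vectors as follows.
\begin{itemize}
\item If $i$ is an end of a left cup, $v_i=\cosh\phi_i\cdot v+\sinh\phi_i\cdot Av$, where $\phi_i=\sum\theta_c$ over the left cups with left end $\geqslant i$.
\item If $i$ is free or an end of a middle cup, $v_i=(1,X+\sum y_c)$, summed over the middle cups with right end $\leqslant i$.
\item If $i$ is an end of a right cup, $v_i=\cosh\phi_i\cdot v'+\sinh\phi_i\cdot Bv'$, where $\phi_i=\sum\theta_c$ over the right cups with right end $\leqslant i$.
\end{itemize}
Expand $F(v_1,\dots,v_n)$ in the $y_c$ and in the monomials $\sinh^a\theta_c\cosh^d\theta_c$ with $a\geqslant0$, $d\in\{0,1\}$. Let $\overline F\in\Z[X,\eta]$ be the coefficient of
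\[
M_T=\prod_{c\text{ inner or middle}}y_c^{|c|}\prod_{c\text{ left or right}}\sinh^{|c|-d_c}\theta_c\,\cosh^{d_c}\theta_c ,
\]
where $d_c=1$ if $c$ carries a dot and $d_c=0$ otherwise. Put
\[
\Phi_T(F)=\overline F\big/\big(\xi^{k_L}\eta^{k_R}\big).
\]

When $t\leqslant1$ we have $\eta=\tau-2X$. We then treat $\Phi_T(F)$ as a rational function of $X$ with parameter $\tau=z+z^{-1}$, and write $\Res$ for the sum of the residues at $X=1$ and $X=-1$. Put
\[
S_L(\Phi)=\Res\frac{\Phi\,dX}{\xi},\qquad S_R(\Phi)=\Res\frac{\Phi\,dX}{\eta},\qquad S_0(\Phi)=S_L(X\Phi)+S_R(\Phi).
\]
For $E\in\bB_n$ define a functional $E^*$ on $\CR_n$.
\begin{enumerate}
\item[(D1)] If $t\geqslant2$ and $E=x_f^\epsilon E_T$, then $E^*(F)$ is the coefficient of $X^\epsilon$ in $\Phi_T(F)$, with respect to the basis $X^{e}\xi^a\eta^b$ ($e=0,1$; $a,b\in\Z$).
\item[(D2)] If $t=1$ and $E=x_f^jE_T$, then $E^*(F)$ is the coefficient of $z^j$ in
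\[
u_T(F)=(z-z^{-1})\Res\frac{(z-X)\,\Phi_T(F)\,dX}{\xi\eta},
\]
expanded at $z=\infty$ if $j\geqslant1$ and at $z=0$ if $j\leqslant0$.
\item[(D3)] If $t=0$ and $E=U_l(\tau)E_T$, then $E^*(F)$ is the coefficient of $z^{l+1}$ in $(z-z^{-1})u_T(F)$, expanded at $z=\infty$. Here $u_T=S_L\Phi_T$ if some cup carries both dots, and otherwise
\[
u_T=S_0\Phi_T-\sum_c S_R\Phi_{T_c}.
\]
The sum is over the left cups $c$ that lie strictly to the right of all cups with $L$, and $T_c$ is $T$ with a dot $R$ added to $c$.
\end{enumerate}

\begin{Thm}\label{thmD}
Let $\fg=\mathfrak{so}_{2n}$, $n\geqslant4$. Then $\pi(C_\nu)=0$ unless $\nu$ is two-block. The map $\nu\mapsto E=\pi(C_\nu)$ is a bijection from the two-block $\nu$ to the even elements of $\bB_n$, and the number of cups of $E$ is the dimension of the Springer fiber of $\mathbb O_\nu$. For every $\gamma\in Q^\vee$,
\[
\bm^{w_\gamma}_{w_\nu}=E^*\Big(\prod_{i=1}^n\ell_{\gamma_i}(v_i)\Big).
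\]
Consequently \eqref{char}, with these coefficients, gives the character of every $L(\Lambda)$ whose $\nu$ is two-block.
\end{Thm}

\begin{Rem}
By triangularity, $w_\nu$ is the shortest $w_\gamma$ with $E^*(x^\gamma)\neq0$. This recovers $\nu$ from $E$. In Section \ref{s:can}, sliding a cup corresponds to a star operation on $w_\nu$.
\end{Rem}

\begin{Example}
Let $T$ have a single middle cup $(i,i+1)$. Then (D1) gives $|\gamma|^2-\gamma_1-\dots-\gamma_i$, in agreement with \cite[Theorem 2.9]{BKK}.

Let $T$ have cups $(1,2),\dots,(2k-1,2k)$, all with $L$, and let $t\geqslant2$. Then (D1) sets all $\theta_c$ and $\eta$ equal to zero. With $X=\cosh\zeta$ we get $\ell_m(v)=\cosh m\zeta$, which gives \eqref{sample}.
\end{Example}

\begin{Example}
Let $n=4$ and $w_\nu=s_1s_3s_2s_0$. Then $E=(x_2-x_1)(x_4-x_3)$, and for $F=x^\gamma$,
\begin{multline*}
u_T(F)=S_0\Big(\frac{F(v,v,v,v)+F(Av,Av,v,v)+F(Av,v,Av,v)}{\xi^2}\Big)\\
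-S_R\Big(\frac{F(Av,v,v,v)}{\xi\eta}\Big).
\end{multline*}
Up to triality, this is case 5) of \cite[Example 2.6]{BKK}. Case 7) corresponds to $E=(x_4-x_1)(x_3-x_2)$. In both cases \eqref{KWf} is false.
\end{Example}

\subsubsection{Main result: type $A$}
Now diagrams have no dots, and $E_T=\prod_{(i,j)\in T}(x_j-x_i)$. Define
\[
(\omega F)(x_1,\dots,x_n)=x_1F(x_2,\dots,x_n,x_1).
\]
Then $\omega^{-r}x^\gamma=x^{(\gamma_{r+1},\dots,\gamma_{r+n})}$, where we put $\gamma_{i+n}=\gamma_i-1$. In type $A$, the set $\bB_n$ consists of the elements
\[
\omega^rE_T\ \ (t\geqslant1,\ r\in\Z),\qquad U_l(\tau)\,\omega^rE_T\ \ (t=0,\ r\in\Z,\ l\geqslant0).
\]
An element may have several such presentations, and any of them can be used below.

Every cup gets a variable $y_c$. Let $Y$ be the sum of the $y_c$ over the outer cups, and $Y_i$ the sum over the outer cups with right end $\leqslant i$. For $i$ free or an end of an outer cup, put
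\begin{align*}
&v_i=(1,z+Y_i),&&\tau=z+z^{-1}+Y,&&\text{if }t\geqslant1;\\
&v_i=(1,z^{-1})+\Big(\frac{Y}{z^2-1}+Y_i\Big)(1,z),&&\tau=z+z^{-1},&&\text{if }t=0 .
\end{align*}
Let $\overline F$ be the coefficient of $\prod_cy_c^{|c|}$ in $F(v_1,\dots,v_n)$.
\begin{enumerate}
\item[(A1)] If $t\geqslant1$ and $E=\omega^rE_T$, then $E^*(F)$ is the coefficient of $z^0$ in $\overline{\omega^{-r}F}$.
\item[(A2)] If $t=0$ and $E=U_l(\tau)\omega^rE_T$, then $E^*(F)$ is the coefficient of $z^{l+1}$ in $(z-z^{-1})^{1-k}\,\overline{\omega^{-r}F}$, expanded at $z=\infty$.
\end{enumerate}

\begin{Thm}\label{thmA}
Let $\fg=\mathfrak{sl}_n$, $n\geqslant3$. Then $\pi(C_\nu)=0$ unless $\nu$ is two-block. The map $\nu\mapsto E=\pi(C_\nu)$ is a bijection from the two-block $\nu$ to the set consisting of $1$ and the even elements of $\bB_n$ with at least one cup. If $E$ has $k$ cups, then $\mathbb O_\nu$ has type $(n-k,k)$. For every $\gamma\in Q^\vee$,
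\[
\bm^{w_\gamma}_{w_\nu}=E^*(x^\gamma).
\]
Consequently \eqref{char}, with these coefficients, gives the character of every $L(\Lambda)$ whose $\nu$ is two-block.
\end{Thm}

\subsubsection{Main steps of the proof}
We first prove that $\bB_n$ is a basis of $\CR_n$ and that the $E^*$ form the dual basis (Propositions \ref{dualD} and \ref{dualA}). We then prove the statements about $\pi(C_\nu)$. The formulas follow by applying $E^*\circ\pi$ to \eqref{expand}.

We will use the insertion maps $\cup_s\colon\CR_{n-2}\to\CR_n$. For $1\leqslant s\leqslant n-1$, the element $\cup_sG$ is $x_{s+1}-x_s$ times $G$ evaluated on the remaining variables in their order. The reflection $s_i$, $1\leqslant i\leqslant n-1$, exchanges $x_i$ and $x_{i+1}$, and we write $b_i=s_i-1$ for every node $i$. Clearly
\begin{equation}\label{image}
b_s\CR_n\subset\cup_s\CR_{n-2},\qquad b_s\cup_s=-2\cup_s .
\end{equation}
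The maps $\cup_s$ for the remaining nodes are defined below by conjugation, so \eqref{image} holds for them too.

\section{The two-block type $D$ case}\label{s:D}

\subsection{A spanning set}
Let $\sigma_0$ be the substitution $v_1\mapsto Av_1$ and $\sigma_n$ the substitution $v_n\mapsto Bv_n$. On monomials they send $\gamma_1$ to $1-\gamma_1$ and $\gamma_n$ to $-\gamma_n$, respectively. Thus $s_0=\sigma_0s_1\sigma_0$ and $s_n=\sigma_ns_{n-1}\sigma_n$, so $\hW$ acts on $\CR_n$ and $\pi$ is equivariant. Put $\cup_0=\sigma_0\cup_1$ and $\cup_n=\sigma_n\cup_{n-1}$. These maps add a cup with $L$ at the left end and a cup with $R$ at the right end.

We have $\cup_s\bB_{n-2}\subset\bB_n$. Conversely, suppose a diagram has no undotted cup $(s,s+1)$. Then all its cups are dotted and have $|c|=1$. It follows that every element of $\bB_n$ either has the form $\cup_sG$ with $G\in\bB_{n-2}$, or is one of the following \emph{terminal} elements:
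\[
U_l\ \ (n=0),\qquad x_1^j\ \ (n=1),\qquad U_l\cdot[Av_1,Bv_2]\ \ (n=2),\qquad 1,\ x_1\ \ (n\geqslant2).
\]

\begin{Lem}\label{spanD}
The set $\bB_n$ spans $\CR_n$ over $\Z$.
\end{Lem}

\begin{proof}
This is clear for $n\leqslant1$. For $n\geqslant2$, the ring is spanned by the monomials $x^\gamma$, $\gamma\in\Z^n$. Each of them is obtained from $1$ or $x_1$ by the reflections $s_0,\dots,s_n$, together with $\sigma_0s_2\sigma_0$ when $n=2$. By \eqref{image}, it is therefore congruent to $1$ or $x_1$ modulo $\sum_s\cup_s\CR_{n-2}$, to which we add $\Z[\tau]\cdot[Av_1,Bv_2]$ when $n=2$. Now use induction.
\end{proof}

\subsection{Removing a cup}
For a cup $c=(i,j)$ the definitions give
\begin{equation}\label{values}
[v_i,v_j]=\begin{cases}
y_c\,[v_{i'},v_{j'}]&c\text{ inner, with parent }(i',j'),\\
y_c&c\text{ middle},\\
\xi\sinh\theta_c&c\text{ left},\\
\eta\sinh\theta_c&c\text{ right}.
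\end{cases}
\end{equation}
Also $[Av_i,v_j]=\xi\cosh\theta_c$ for a left cup and $[v_i,Bv_j]=\eta\cosh\theta_c$ for a right cup. Moreover,
\begin{equation}\label{equal}
v_{s+1}=v_s\quad\text{if $s+1$ is free or is the left end of a cup.}
\end{equation}

\begin{Lem}\label{degree}
Let $c=(i,j)$, and regard $v_i,v_j$ as independent vectors. Let $G$ be multilinear in $e$ of the vectors strictly under $c$. Consider a monomial in the variables of the cups under $c$, of total degree $g$ in the variables of the children of $c$. Its coefficient in $G$ is homogeneous of degree $e-g$ in $v_i$ and of degree $g$ in $v_j$.
\end{Lem}

\begin{proof}
The total degree is $e$. By \eqref{inner}, rescaling $v_j$ has the same effect on the vectors under $c$ as rescaling the variables of the children.
\end{proof}

The monomial $M_T$ has $g=|c|-1$. We will use the following consequence twice.
\begin{equation}\label{last}
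\parbox{0.85\textwidth}{\emph{Let $c'=(a,s)$ be the last child of $c=(i,s+1)$, and let $G$ not involve $v_s$. After the powers of the variables under $c'$ prescribed by $M_T$ are extracted, $G$ has degree less than $|c'|$ in $y_{c'}$.}}
\end{equation}
Indeed, $y_{c'}$ enters only through $v_s$ and the vectors under $c'$, and Lemma \ref{degree} gives degree $|c'|-1$ in $v_s$.

Put $J=[Av,Bv]=X(\tau-X)-1$.

\begin{Lem}\label{remove}
Let $G\in\CR_{n-2}$.
\begin{enumerate}
\item[(a)] Let $1\leqslant s\leqslant n-1$. Then $\Phi_T(\cup_sG)=\Phi_{T\setminus c}(G)$ if $c=(s,s+1)$ is an undotted cup of $T$, and $\Phi_T(\cup_sG)=0$ otherwise.
\item[(b)] If $k_L>0$, then $\Phi_T(\cup_0G)=\Phi_{T\setminus c}(G)$ if $c=(1,2)$ is a dotted cup of $T$, and $\Phi_T(\cup_0G)=0$ otherwise. If $k_L=0$, then $\overline{\cup_0G}$ is divisible by $\xi$.
\item[(c)] If $k_R>0$, then $\Phi_T(\cup_nG)=\Phi_{T\setminus c}(G)$ if $c=(n-1,n)$ is a dotted cup of $T$, and $\Phi_T(\cup_nG)=0$ otherwise.
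\item[(d)] If $k_R=0$, then $\overline{\cup_nG}=\eta H$ for a polynomial $H$, with one exception. If $t=0$ and $c=(n-1,n)$ is an undotted cup, then $\overline{\cup_nG}=J\overline G+\eta H$, where $\overline G$ is computed for $T\setminus c$. When $t\leqslant1$, we have $\deg_XH\leqslant n-2$ at fixed $\tau$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) By \eqref{equal} we may assume that $s+1$ is the right end of a cup $c$. If $s$ is also a right end, then $[v_s,v_{s+1}]$ does not involve the variable of the last child of $c$, and the result is zero by \eqref{last}.

Otherwise $c=(s,s+1)$. If $c$ is dotted, then $[v_s,v_{s+1}]$ is divisible by $\sinh\theta_c$ and $M_T$ is not, so we get zero. If $c$ is undotted, then by \eqref{values} the factor $[v_s,v_{s+1}]$ is the ratio of $\xi^{k_L}\eta^{k_R}M_T$ to the same expression for $T\setminus c$. So we need the constant term of $G$ in the variable of $c$.

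This constant term is the value of $G$ at $y_c=0$, or at $\theta_c=0$. In the second case we use that $G$ is homogeneous of even degree in $(\sinh\theta_c,\cosh\theta_c)$: the degree is the number of points to the left of a left cup, or to the right of a right cup. Setting the variable to zero gives the substitution for $T\setminus c$.

(b) Let $k_L>0$, and let $c=(1,j)$ be the first cup. If $j=2$, the factor $[Av_1,v_2]$ is $\xi\cosh\theta_c$, and $G$ does not depend on $\theta_c$. This gives the claim. If $j>2$, then $v_2=v_1$ and the factor is $\xi$. By Lemma \ref{degree}, with $e=2|c|-3$ and $g=|c|-1$, the relevant coefficient of $G$ has degree $|c|-2$ in $(\sinh\theta_c,\cosh\theta_c)$. But $M_T$ has degree $|c|$, so we get zero.

Let $k_L=0$. Then $v_1=v_2=v$, unless $(1,2)$ is a dotted right cup. In that case only the value at $\sinh\theta_c=0$ matters. Either way the factor is a multiple of $[Av,v]=\xi$.

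(c) Let $c=(i,n)$ be the last cup. The case $i=n-1$ is as in (b). Otherwise let $c'$ be the last child of $c$. By \eqref{last}, only the term $y_{c'}[v_n,Bv_n]=y_{c'}\eta$ of the factor $[v_{n-1},Bv_n]$ contributes. Lemma \ref{degree}, with $g=|c|-2$, again gives degree $|c|-2$ in $(\sinh\theta_c,\cosh\theta_c)$, and we get zero.

(d) If $n$ is free, the factor is $[v_n,Bv_n]=\eta$. Otherwise $t=0$, the last cup $c$ is a left cup, and $v_n=v$. If $|c|>1$, only $y_{c'}\eta$ contributes, as in (c). If $|c|=1$, the factor is $\eta\cosh\theta_c+J\sinh\theta_c$, and its second term is treated as in (a). The degree bound holds because each $v_i$ is linear in $X$.
\end{proof}

\subsection{The dual basis}

\begin{Prop}\label{dualD}
For $E,F\in\bB_n$ we have $E^*(F)=\delta_{E,F}$. In particular $\bB_n$ is a basis of $\CR_n$.
\end{Prop}

\begin{proof}
We will show that $E^*(\cup_sG)=(E')^*(G)$ if $E=\cup_sE'$ with $E'\in\bB_{n-2}$, and that $E^*(\cup_sG)=0$ otherwise. We will also check the terminal elements. The proposition then follows by induction on $n$.

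The terminal elements $F=1,x_1$ with $n\geqslant2$ are the forms $\prod p_i$ and $q_1\prod_{i>1}p_i$. They involve neither $\eta$ nor the middle variables. The last end of a left cup has $p_i=1$. Hence, for these $F$ and for $k\geqslant1$:
\begin{equation}\label{term}
\parbox{0.85\textwidth}{\emph{$\overline F$ is a polynomial in $X$ alone. It vanishes if $T$ has a middle cup. It has degree less than $2k$ if $k_L=k$.}}
\end{equation}

\emph{The case $t\geqslant2$.} The recursion is immediate from Lemma \ref{remove}. If $k\geqslant1$, then $E^*(1)=E^*(x_1)=0$ by \eqref{term}. If $k=0$, then $\Phi_T(x_1^{e})=X^{e}$. For $n=2$, the form $[Av_1,Bv_2]$ becomes $J=\xi+X\eta$, and all its multiples are killed by $E^*$.

\emph{The case $t=1$.} The recursion for $u_T$ follows from Lemma \ref{remove}, once we check the two boundary cases. If $k_L=0$ and $F=\cup_0G$, the differential form in (D2) has no pole at $X=\pm1$. If $k_R=0$ and $F=\cup_nG$, it has no pole at $X=\tau/2$ and is $O(X^{-2})dX$ at infinity. In both cases $u_T(F)=0$.

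For $n=1$, direct evaluation gives $u_T(a+bx_1)=a+bz$ for $a,b\in\Z[\tau]$. So $u_T(x_1^j)=z^j$.

Let $n\geqslant3$ and $F=1$ or $x_1$. If $k_R>0$, the residue in (D2) is $z\,O(\tau^{-2})+O(\tau^{-2})$ by \eqref{term}. If $k_R=0$, the residue theorem gives $u_T(F)=\Phi_T(F)(\tau/2)$, which is $O(\tau^{-1})$. In both cases $u_T(F)$ is $O(1)$ at $z=\infty$ and $O(z)$ at $z=0$. Hence $E^*(F)=0$.

\emph{The case $t=0$.} Let $\Phi=\Phi_T(F)$. If $k_L=0$, then $\Phi$ is regular at $\pm1$, and
\begin{equation}\label{SL}
S_0(\Phi)=\tfrac12\big(\Phi(1)+\Phi(-1)\big),\quad S_L(\Phi)=\tfrac12\big(\Phi(1)-\Phi(-1)\big),\quad S_R(\Phi)=0 .
\end{equation}
If $k_R=0$, then $\Phi$ is regular at $\tau/2$ and at $\infty$. The residue theorem gives
\begin{equation}\label{SR}
S_0(\Phi)=\tfrac12\big(\Phi(\tfrac\tau2)+\Phi(\infty)\big),\quad S_R(\Phi)=\tfrac12\big(\Phi(\tfrac\tau2)-\Phi(\infty)\big),\quad S_L(\Phi)=0 .
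\end{equation}
Note that $J/\eta=\pm1$ at $X=\pm1$, and that $J/\xi$ equals $1$ at $\tau/2$ and $-1$ at $\infty$.

Suppose that a cup carries both dots. The recursion for $u_T=S_L\Phi_T$ follows from Lemma \ref{remove}(a)--(c) and \eqref{SL}. The only unwanted term arises when $\cup_n$ removes the cup with both dots, and it vanishes by \eqref{SR}.

Suppose that no cup carries both dots. For $1\leqslant s\leqslant n-1$, apply Lemma \ref{remove}(a) to each term of $u_T$. If the removed cup is one of the cups $c$ in the sum, the corresponding term vanishes, as it should. For $s=0$, apply Lemma \ref{remove}(b) and \eqref{SL}. A term $S_R\Phi_{T_c}$ in which $c$ is the first cup is identically zero. For $s=n$ and $k_R>0$, apply Lemma \ref{remove}(c).

It remains to show that $u_T(\cup_nG)=0$ when $k_R=0$. By Lemma \ref{remove}(c),(d) and \eqref{SR}, all terms vanish unless $c=(n-1,n)$ is an undotted cup. In that case exactly two terms can survive:
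\[
S_0\Big(\frac J\xi\,\Phi_{T\setminus c}(G)\Big)\qquad\text{and}\qquad -S_R\big(\Phi_{T\setminus c}(G)\big).
\]
They cancel by \eqref{SR}.

Finally we check the terminal elements. The map $u_T$ is $\Z[\tau]$-linear, and it is the identity for $n=0$. Let $n=2$ and $F=[Av_1,Bv_2]$. If the cup of $T$ carries no dot, $L$, $R$, or both dots, then $\Phi_T(F)$ equals $\eta/\xi$, $J/\xi$, $J/\eta$, $J/\eta$, respectively. By \eqref{SL} and \eqref{SR}, $u_T(F)$ equals $0,0,0,1$.

For $F=1$ or $x_1$, every term of $u_T(F)$ is $O(\tau^{-1})$, by \eqref{term} and, when $k_R=0$, by \eqref{SR}. So $(z-z^{-1})u_T(F)$ has no positive powers of $z$. Since $(z-z^{-1})U_l=z^{l+1}-z^{-l-1}$, the proposition follows.
\end{proof}

\section{The two-block type $A$ case}\label{s:A}

\subsection{A spanning set}
Here $s_0=\omega s_{n-1}\omega^{-1}$, and $\omega s_i\omega^{-1}=s_{i+1}$ with indices modulo $n$. Put $\cup_0=\omega\cup_{n-1}$. The relation $x_ix_j(x_j-x_i)=x_j-x_i$ holds in $\CR_n$, and it gives
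\begin{equation}\label{omega}
\omega\cup_0=\cup_1,\qquad \omega\cup_s=\cup_{s+1}\,\omega\quad(1\leqslant s\leqslant n-2).
\end{equation}
It follows that the elements of $\bB_n$ with a cup are exactly the $\cup_sG$ with $0\leqslant s\leqslant n-1$ and $G\in\bB_{n-2}$. The remaining elements, for $n\geqslant1$, are
\[
\omega^r1=x^\mu,\qquad \mu=(\underbrace{j+1,\dots,j+1}_{a},j,\dots,j),\qquad r=jn+a,\quad 0\leqslant a<n .
\]
Every monomial is a $\hW$-translate of one of these. So $\bB_n$ spans $\CR_n$, as in Lemma \ref{spanD}.

\subsection{The dual basis}

\begin{Prop}\label{dualA}
For $E,F\in\bB_n$ we have $E^*(F)=\delta_{E,F}$. In particular $\bB_n$ is a basis of $\CR_n$.
\end{Prop}

\begin{proof}
Since $\omega$ permutes $\bB_n$, we may assume that $E=E_T$ or $E=U_lE_T$.

The proof of Lemma \ref{remove}(a) applies with all outer cups treated as middle cups. When $t=0$, an outer cup has $[v_i,v_j]=(z-z^{-1})y_c$, and the extra factor is absorbed by the normalization in (A2). So the recursion of Proposition \ref{dualD} holds for $1\leqslant s\leqslant n-1$.

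The element $\cup_0G$ has the factor $x_1(x_1-x_n)$, which is the form $\ell_2(v_1)p_n-q_1q_n$. This form vanishes under both substitutions. If $T$ has no cups, then $\overline{\omega^r1}=z^r$ for $n\geqslant1$, and $\overline{U_l}=U_l$ for $n=0$. It remains to show that $E^*(x^\mu)=0$ when $x^\mu=\omega^r1$ and $k\geqslant1$.

Each $v_i$ is a combination of the vectors at the outer level, with coefficients in the inner variables. The monomial $\prod y_c^{|c|}$ has degree $k$ in the outer variables. So in any term that contributes, at most $k$ of the factors $\ell_{\mu_i}(v_i)$ supply an outer variable.

Let $t\geqslant1$, so that $n>2k$. A factor $\ell_m(v_i)$ that supplies no outer variable supplies exactly $z^m$. For $m\geqslant1$ we have
\begin{align*}
\ell_m(1,z+Y_i)&=U_{m-1}(\tau)(z+Y_i)-U_{m-2}(\tau),\\
\ell_{-m}(1,z+Y_i)&=U_{m-1}(\tau)(z^{-1}+Y-Y_i)-U_{m-2}(\tau).
\end{align*}
All exponents of $z$ are $\geqslant1-m$ in the first expression and $\leqslant m-1$ in the second. There are five cases.
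\begin{itemize}
\item If $r\geqslant n$, the total exponent of $z$ is at least $(n-k)j-kj>0$.
\item If $0<r<n$, there are no negative powers of $z$, and $\ell_1(v_1)=z$.
\item If $r=0$, no outer variable occurs.
\item If $-n\leqslant r<0$, there are no positive powers of $z$, and $\ell_{-1}(v_n)=z^{-1}$.
\item If $r<-n$, the total exponent is at most $-(n-2k)(|j|-1)<0$.
\end{itemize}
In each case the coefficient of $z^0$ vanishes.

Let $t=0$. At the outer level $\ell_m(v_i)=z^{-m}+\alpha_iz^m$, where $\alpha_i=Y/(z^2-1)+Y_i$. As $z\to\infty$ we have $\alpha_i=O(1)$ and $\alpha_1=O(z^{-2})$. The outer variables are supplied by a set $S$ of exactly $k$ factors, and
\[
\sum_{i\in S}\mu_i-\sum_{i\notin S}\mu_i\leqslant k .
\]
Equality forces $1\in S$. Hence $\overline{x^\mu}=O(z^{k-1})$, and the series in (A2) has no positive powers of $z$.
\end{proof}

\section{The canonical basis}\label{s:can}

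We now treat both types together. Let $\bB^+$ be the set of even elements of $\bB_n$, from which, in type $A$, we omit the elements $\omega^r1$ with $r\ne0$. Since $N=\Z\cdot1+\sum_sb_sN$, the image $\pi(N)$ lies in the span of $\bB^+$.

Let $I\subset N$ be the span of the $C_\nu$ with $\nu$ not two-block. Orbits with at most two blocks form an open set. So by (K3), $I$ is a $\hW$-submodule, and $b_wN\subset I$ whenever the orbit of $w$ has more than two blocks. Call $F\in\CR_n$ \emph{canonical} if $F=\pi(C_\nu)$ for some two-block $\nu$.

\subsection{The kernel of $\pi$}

\begin{Lem}\label{kernel}
We have $\ker\pi\subset I$. If the left or the right descent set of $w$ contains two adjacent nodes, then $b_w$ acts by zero on $\CR_n$.
\end{Lem}

\begin{proof}
In type $D$ put $\tau_i=x_i+x_i^{-1}$. The kernel is spanned by the elements $x^\gamma(\tau_i-\tau_j)$ with $\sum\gamma_i$ odd. These are $\hW$-translates of
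\[
x_1(\tau_{n-1}-\tau_n)=b_{n-1}b_n(x_1x_{n-1}).
\]
This element lies in $I$, because the orbit of $s_{n-1}s_n$ is $(2n-3,1,1,1)$.

In type $A$, an element of the kernel is homogeneous of degree zero and vanishes whenever all $x_i\in\{z,z^{-1}\}$. So it vanishes at every point of the torus with at most two distinct coordinates. By the Kleitman--Lov\'asz theorem \cite{Lo}, the polynomials that vanish at all points with at most two distinct coordinates form the ideal generated by the products $(x_a-x_b)(x_a-x_c)(x_b-x_c)$. Hence our element is a complex linear combination of $\hW$-translates of $b_{s_1s_2s_1}(x_1/x_3)$. The orbit of $s_1s_2s_1$ is $(n-2,1,1)$, so the element lies in $I$.

For the second claim, let $s,s'$ be the adjacent descents. Then $6b_w$ is a multiple of the antisymmetrizer of $\langle s,s'\rangle$. Up to conjugation by $\omega$, $\sigma_0$, $\sigma_n$, this operator antisymmetrizes a multilinear form in three vectors of a two-dimensional space. So it acts by zero.
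\end{proof}

\subsection{Slides}
If $F\in\cup_s\CR_{n-2}$ and $s'$ is adjacent to $s$, we say that $b_{s'}F$ is a \emph{slide} of $F$. For a polynomial $g$ of degree at most one we have $(c-a)g(b)=(b-a)g(c)+(c-b)g(a)$. This gives
\[
b_{s+1}\cup_s=\cup_{s+1},\qquad b_s\cup_{s+1}=\cup_s\qquad(1\leqslant s\leqslant n-2).
\]
All other slides are conjugates of these. In particular, slides are reversible and generate an equivalence relation $\sim$. In type $D$, conjugation gives
\begin{equation}\label{wall}
\cup_0G\sim\cup_2\sigma_0G,\qquad \cup_nG\sim\cup_{n-2}\,\sigma_{n-2}G ,
\end{equation}
where $\sigma_{n-2}$ is the substitution $B$ in the last argument of $G$.

\begin{Lem}\label{slide}
A slide of a canonical element is canonical, and it belongs to the same cell.
\end{Lem}

\begin{proof}
Let $F=\pi(C_\nu)\in\cup_s\CR_{n-2}$ with $\nu$ two-block. By \eqref{image} and Lemma \ref{kernel}, $b_sC_\nu\equiv-2C_\nu$ modulo $I$. By (K1), $s$ is a left descent of $w_\nu$. Since $F\neq0$, the adjacent node $s'$ is not a left descent. Now apply (K2) and the second part of Lemma \ref{kernel}.
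\end{proof}

\begin{Lem}\label{classes}
If $2k<n$, all elements of $\bB^+$ with $k$ cups are equivalent. If $2k=n$, the elements of $\bB^+$ with $k$ cups and a given $l$ are all equivalent in type $A$. In type $D$ they form at most two classes, which are exchanged by $\sigma_n$.
\end{Lem}

\begin{proof}
In type $A$, slide the cups one at a time to the left end. This gives $E_T\sim\cup_1^k1$. By \eqref{omega}, $\omega^2\cup_1G\sim\omega^2\cup_{n-1}G=\cup_1G$. So the class of $U_l\,\omega^rE_T$ depends only on $k$, $l$ and the parity of $r$. That parity is fixed because the element is even.

In type $D$ we use slides, including \eqref{wall}, for all $n\geqslant3$. If $G\sim G'$, then $\cup_1G\sim\cup_1G'$: before each step, move the extra cup to the end that the step does not use. The maps $\sigma_0,\sigma_n$ permute $\bB_n$ and preserve the number of cups. By induction, every element of $\bB_n$ with $k$ cups is therefore equivalent to one of
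\[
\cup_1^kx_1^\epsilon\ \ (t\geqslant2),\qquad \cup_1^kx_1^j\ \ (t=1),\qquad U_l\cup_1^{k-1}[A^av_1,B^bv_2]\ \ (t=0).
\]
The parities of $\epsilon$, $j$ and $a$ are fixed because the element is even. For $t=0$, the exponent $b\in\{0,1\}$ is the parity of the number of dots $R$, and $\sigma_n$ changes it.

For $t=1$, consider the element $(x_1x_2-1)\,x_3^j\,(x_5^{-1}-x_4)$ of $\CR_5$. Remove its two dots by \eqref{wall}, in either order. One order gives $\cup_1^2x_1^{j-1}$ and the other gives $\cup_1^2x_1^{j+1}$. So all $j$ of one parity are equivalent.
\end{proof}

\subsection{One canonical element for each number of cups}

\begin{Lem}\label{start}
For $1\leqslant k\leqslant n/2$, the following element of $\bB^+$ is canonical, and its orbit has a Springer fiber of dimension $k$:
\[
\omega^{-k}\prod_{j=1}^k(x_{2j}-x_{2j-1})\ \ \text{in type }A,\qquad
\sigma_0^k\prod_{j=1}^k(x_{2j}-x_{2j-1})\ \ \text{in type }D .
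\]
\end{Lem}

\begin{proof}
For a set $K$ of commuting nodes put $b_K=\prod_{s\in K}b_s$.

In type $A$ let $K_j=\{1-j,3-j,\dots,j-1\}$, and put $b=b_{K_k}b_{K_{k-1}}\cdots b_{K_1}$. Conjugating by $\omega^k$ replaces $1$ by $x_1\cdots x_k$ and shifts all nodes by $k$. After $j$ rows, the result is $x_1\cdots x_{k-j}$ times $j$ adjacent cups. The next row slides these cups one step to the left and creates a new one by $b_{k+j}x_{k+j}=x_{k+j+1}-x_{k+j}$. So $b\cdot1$ is the stated element.

In type $D$ let $K_j=\{f_j,3,5,\dots,2j-1\}$, where $f_j=0$ for odd $j$ and $f_j=1$ for even $j$. Let $K'_j=\{2,4,\dots,2j\}$, and put
\[
b=b_{K_k}b_{K'_{k-1}}b_{K_{k-1}}\cdots b_{K'_1}b_{K_1}.
\]
The product $b_{K_{j+1}}b_{K'_j}$ slides the $j$ existing cups two steps to the right. It then creates a new cup by $b_0\cdot1=x_1x_2-1$ or by $b_1x_1=x_2-x_1$. Again $b\cdot1$ is the stated element.

Now read $b$ from left to right, taking each row in the order listed. We start from $b_{K_k}=b_{w_{K_k}}$. Each later letter $s$ is adjacent to a letter $s'$ of the previous row, and $s'$ commutes with all letters read after it: take $s'=s+1$, or $s'=2$ for $s=f_j$.

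We claim that each initial product acts on $\CR_n$ as some $b_w$ with $w$ in the right cell of $w_{K_k}$. We also claim that every letter which commutes with all letters read after it is a right descent of $w$. Suppose this holds before the letter $s$. Then $s'$ is a right descent of $w$. The node $s$ is not, since otherwise $b$ would act by zero. So the right-handed version of (K2) and Lemma \ref{kernel} prove the first claim, and (K1) proves the second.

Thus $b\cdot1=\pi(b_w\cdot1)$ is nonzero, with $w$ in the cell of $w_{K_k}$. By (K3), the orbit of this cell has at most two blocks and a Springer fiber of dimension $k$.
\end{proof}

By Lemmas \ref{slide}--\ref{start}, every element of $\bB^+$ with a free point is canonical.

\subsection{Diagrams without free points}
Let $n=2k$, and let $E$ be the element of Lemma \ref{start}. In type $D$ put $\omega=\sigma_0\sigma_n$.

\begin{Lem}\label{loops}
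The elements $F_l=U_l(\tau)\,\omega^lE$, $l\geqslant0$, are canonical, and their orbits have Springer fibers of dimension $k$.
\end{Lem}

\begin{proof}
Let $K=K_k$ be the set of nodes at which $E$ has its cups, and let $K'=\omega K\omega^{-1}$. Put $P=\emptyset$ in type $A$ and $P=\{2,4,\dots,n-2\}$ in type $D$. We claim that
\begin{equation}\label{tau}
b_{K'}b_PE=\tau\,\omega E,\qquad b_Kb_P\,\omega E=\tau E,
\end{equation}
and that in each product all factors but the last can be applied as slides.

After a conjugation it suffices to check the first identity for $E=\prod_j(x_{2j}-x_{2j-1})$. The factors $b_2,b_4,\dots,b_{n-2}$ slide $E$ to $(x_n-x_1)\prod_j(x_{2j+1}-x_{2j})$. In type $A$ we finish with
\[
b_0(x_n-x_1)=\tau x_1(x_1-x_n).
\]
In type $D$, the factors $b_0,b_3,\dots,b_{n-3}$ slide the element to adjacent cups with dots $L$ on the first and the last. We finish with
\[
b_n(x_{n-1}x_n-1)=\tau\,(x_n^{-1}-x_{n-1}).
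\]

Let $\Sigma$ be the set of two-block $\nu$ for which the left descent set of $w_\nu$ contains $K$ or $K'$. By (K3) and (K4), these $w_\nu$ have $a$-value exactly $k$, and no $w_\nu$ has both properties. On the span of the $C_\nu$, $\nu\in\Sigma$, in $N/I$, define $\Theta$ to be $b_{K'}b_P$ on the $K$-part and $b_Kb_P$ on the $K'$-part. Thus $\Theta$ maps each part to the other.

For $\nu\in\Sigma$, all reflections in $K$ or all those in $K'$ act on $\pi(C_\nu)$ by $-1$. So $\pi(C_\nu)$ equals $g(\tau)E$ with $g\in\Z[\tau]$ even, or $g(\tau)\omega E$ with $g$ odd. Write $E=\pi(C)$, where $C$ is a canonical basis element. By \eqref{tau} and Lemma \ref{kernel},
\begin{equation}\label{cyclic}
C_\nu=g(\Theta)\,C\quad\text{in }N/I .
\end{equation}
We need three more facts about $\Theta$.

\emph{Its entries are nonnegative integers.} The slides take $C_\nu$ to another basis element. The last factor does not act on that element by $-2$, as \eqref{tau} shows. So (K1) applies.

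\emph{It is symmetric.} Write $b_{K'}b_Pb_K=\sum c_xb_x$, so that $b_Kb_Pb_{K'}=\sum c_xb_{x^{-1}}$. The element $b_K$ acts on the $K$-part by $(-2)^k$, and $b_{K'}$ acts on the $K'$-part in the same way. The symmetry now follows from (K4).

\emph{The set $\Sigma$ is infinite.} Otherwise the $F_l$ would span a finite-dimensional subspace of $\mathbb Q\otimes N/I$. The elements of $\bB^+$ without free points fall into finitely many series indexed by $l$ of a fixed parity. By Lemma \ref{classes}, each series is the image of the $F_l$, or of the $\sigma_nF_l$, under one fixed product of elements $b_s$. The other elements of $\bB^+$ are canonical with $a$-value less than $k$. So only finitely many two-block $\nu$ would have $a$-value $k$. This contradicts (K3), since the rectangular orbits are not distinguished.

View $\Theta$ as the adjacency matrix of a locally finite bipartite graph on $\Sigma$. It is infinite, and it is connected by \eqref{cyclic}. So it has vertices at every distance from $C$.

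If $\deg g=m$, the coefficient of a vertex at distance $m$ in $g(\Theta)C$ is the leading coefficient of $g$ times the number of paths of length $m$ to that vertex. By \eqref{cyclic}, each vertex is therefore the only one at its distance, and it is joined to $C$ by a unique shortest path. So the graph is a half-line with simple edges. Its vertex at distance $l$ is $U_l(\Theta)C$, and the polynomial $g$ in \eqref{cyclic} is $U_l$. Hence the image of this basis element under $\pi$ is $F_l$.
\end{proof}

\subsection{Proof of Theorems \ref{thmD} and \ref{thmA}}
In type $D$, the map $\sigma_n$ is a diagram automorphism that permutes the $C_\nu$ and preserves $I$. So by Lemmas \ref{slide}--\ref{loops}, every $E\in\bB^+$ equals $\pi(C_{\nu(E)})$ for some two-block $\nu(E)$. The Springer fiber of $\mathbb O_{\nu(E)}$ has dimension equal to the number of cups of $E$.

By Propositions \ref{dualD} and \ref{dualA}, the set $\bB^+$ is linearly independent. Its span contains $\pi(N)$. Hence
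\[
N=\ker\pi\oplus\bigoplus_{E\in\bB^+}\Z\,C_{\nu(E)} .
\]
By Lemma \ref{kernel}, $\ker\pi\subset I$. Since $I$ is spanned by canonical basis elements different from all the $C_{\nu(E)}$, it follows that $\ker\pi=I$ and that the $\nu(E)$ exhaust the two-block $\nu$. Applying $E^*\circ\pi$ to \eqref{expand} gives $\bm^{w_\gamma}_{w_{\nu(E)}}=E^*(x^\gamma)$. \qed

\section{Possible generalizations}\label{s:gen}

\subsection{Other types}
Theorem \ref{thmD} completes the very distinguished case in type $D$, and type $A$ has no such orbit except the regular one. The very distinguished orbits of $E_7$ and $E_8$ below the subregular one are not treated here, and neither are the non-simply laced types.

\subsection{More than two blocks}
Ideally one would have a closed formula for every cell. Our argument uses that the canonical basis elements factor into two-point functions, and we have no replacement for this property when there are more blocks. In particular, case 6) of \cite[Example 2.6]{BKK} violates \eqref{KWf}, but we do not compute its character.

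\appendix
\section{Basic facts about Kazhdan--Lusztig polynomials}\label{s:app}

For $w\in\hW$ put $b_w=\sum_y\varepsilon(yw)P_{y,w}(1)\,y\in\Z\hW$. Then $w=\sum_v\bm^w_vb_v$. In $N$ we have $b_w\cdot1=0$ unless $w=w_\nu$ for some $\nu$. Let $\mathcal L(w)$ be the left descent set of $w$, and let $w_K$ be the longest element of the parabolic subgroup generated by $K$. Facts (K1) and (K2) also have right-handed versions.

\smallskip\noindent(K1) \cite{KL,Lu2}. If $s\in\mathcal L(w)$, then $b_sb_w=-2b_w$. Otherwise $b_sb_w$ is a nonnegative integer combination of the $b_y$ with $s\in\mathcal L(y)$. Any $b\in\Z\hW$ with $sb=-b$ is a combination of such $b_y$.

\smallskip\noindent(K2) \cite[\S\S2, 4]{KL}. Let $s,s'$ be adjacent, with $s\in\mathcal L(w)$ and $s'\notin\mathcal L(w)$. Then $b_{s'}b_w$ equals $b_{w^*}$ plus a combination of the $b_y$ with $s,s'\in\mathcal L(y)$. Here $w^*\in\{sw,s'w\}$ is the result of the star operation, and it lies in the left cell of $w$.

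\smallskip\noindent(K3) Two-sided cells are in bijection with nilpotent orbits, and Lusztig's $a$-function is the dimension of the Springer fiber \cite{Lu1}. The cell order is the closure order \cite[Theorem 4(b)]{B}.

Suppose that $K$ is conjugate, under the extended affine Weyl group, to a set of finite nodes. Then the orbit of $w_K$ is the Richardson orbit of the corresponding Levi subalgebra \cite{Lu1}. In type $A$, a set of $k$ commuting nodes gives $(n-k,k)$, and two adjacent nodes give $(n-2,1,1)$. In type $D$, the set $\{1,3,\dots,2k-1\}$ gives $(2n-2k-1,2k+1)$ if $2k<n$ and a very even orbit $(n,n)$ if $2k=n$. The set $\{n-1,n\}$ gives $(2n-3,1,1,1)$.

The $C_\nu$ with $\mathbb O_\nu=\mathbb O$ are indexed by the irreducible equivariant modules over the restriction to $\mathbb O$ of the noncommutative Springer resolution \cite[Theorems 4.3 and 4.5]{BKK}. In particular there are infinitely many of them if $\mathbb O$ is not distinguished.

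\smallskip\noindent(K4) We have $a(w)\geqslant\ell(w_K)$ whenever $K\subset\mathcal L(w)$. Let $K$ consist of $k$ commuting nodes, and suppose that $K\subset\mathcal L(x^{-1})\cap\mathcal L(y)$ and $a(z)=k$. Then the coefficient of $b_z$ in $b_xb_y$ is $\varepsilon(xyz)\,2^k\gamma_{x,y,z^{-1}}$. Here the $\gamma_{x,y,z}$ are the structure constants of the asymptotic ring, and they satisfy
\[
\gamma_{x,y,z^{-1}}=\gamma_{x^{-1},z,y^{-1}}
\]
by \cite[Chapters 13--15]{Lu2}. To see the formula for the coefficient, note that the Hecke algebra structure constant $h_{x,y,z}$ is bar-invariant, is divisible by $(q^{1/2}+q^{-1/2})^k$, and has degree at most $a(z)=k$ in $q^{1/2}$. So it equals $(q^{1/2}+q^{-1/2})^k\gamma_{x,y,z^{-1}}$.

\end{document}
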